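\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{q}[prop]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\hy}{\hat y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{{\bf\Large Yang--Mills connections of bounded energy and unbounded rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

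\begin{document}
\maketitle

\emph{Abstract} We construct irreducible Yang--Mills connections of
arbitrarily large rank and uniformly bounded energy on every round sphere of
dimension at least six. It follows that the density of a Yang--Mills cone does
not control its holonomy group.

\section{Introduction}

\subsection{The motivation}

Let $B$ be a metric connection on a real or complex vector bundle over a closed
Riemannian manifold $M$. Its energy is
$$\YM(B)=\int_M|F_B|^2,\qquad |F|^2=\sum_{i<j}{\rm tr}\,(F_{ij}^*F_{ij}).$$
With this norm the energy is additive under direct sums. The critical points,
given by $d_B^*F_B=0$, are the Yang--Mills connections. Sequences of them with
bounded energy are described by the work of Uhlenbeck \cite{U}, Nakajima
\cite{N}, Tian \cite{T} and Naber--Valtorta \cite{NV}. In that theory the
structure group is fixed in advance, as it is in Feehan's gap theorem \cite{F}.

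In several cases the energy already limits the group. Atiyah--Hitchin--Singer
\cite{AHS} showed that an irreducible $SU(n)$ instanton on $S^4$ has charge at
least $n/2$, that is, $n\le \YM/4\pi^2$. On a $K3$ surface, a stable bundle of
rank $n$ with $c_1=0$ has $c_2\ge n-1/n$ by Mukai \cite{Mu}.
Douglas--Reinbacher--Yau \cite{DRY} raised the problem of finding such
inequalities on other simply connected K\"ahler manifolds. Some condition on
$\pi_1$ is needed, because of flat connections. Any bound of this kind for
general Yang--Mills connections would require a positive answer to the
following.

\begin{q}\label{q1}
Let $M$ be a closed simply connected Riemannian manifold. Is the rank of an
irreducible Yang--Mills connection over $M$ bounded in terms of $M$ and the
energy?
\end{q}

We have not seen the question in print in this generality, but its counterpart
for minimal submanifolds is a classical theorem. By Cheng--Li--Yau \cite{CLY},
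the dimension of the sphere spanned by a closed minimal submanifold is bounded
in terms of the dimension and volume of the submanifold. Equivalently, the
density of a minimal cone bounds the dimension of its linear span.
Colding--Minicozzi obtained bounds of the same type for stationary varifolds
\cite{CM1} and for ancient mean curvature flows \cite{CM2}. Since the
singularities of Yang--Mills connections are modelled on cones, there is also a
local form of Question \ref{q1}.

\begin{q}\label{q2}
Is the rank of an irreducible Yang--Mills cone on a Euclidean space bounded in
terms of the dimension and the density?
\end{q}

We show that both questions have negative answers.

\subsection{On the rank of Yang--Mills connections}

Let $V_k$ be the space of real harmonic polynomials on $\R^{m-3}$ which are
homogeneous of degree $k$, and put $n_k=4+\dim V_k$. If $m\ge6$, then
$n_k\to\infty$. Our main result is:

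\begin{theo}\label{main1}
Let $m\ge 6$. For every sufficiently large $k$, the trivial real bundle of rank
$n_k$ over the unit sphere $S^m$ carries a smooth Yang--Mills connection $B_k$
with holonomy group $SO(n_k)$, and
$$\lim_{k\to\infty}\YM(B_k)=32\pi^2\,\Vol(S^{m-4}).$$
\end{theo}

\begin{rem}
On $S^6$ we have $n_k=2k+5$. So every large odd rank occurs, and the energies
tend to $128\pi^3$. The complexification of $B_k$ is an irreducible $SU(n_k)$
connection with the same energy.
\end{rem}

By a Yang--Mills cone on $\R^{m+1}$ we mean the radial pull-back to
$\R^{m+1}\setminus\{0\}$ of a smooth Yang--Mills connection on $S^m$. Its
density is the number $\rho^{3-m}\int_{|z|<\rho}|F|^2$, which is independent of
$\rho$.

\begin{theo}\label{main2}
On every Euclidean space of dimension at least $7$ there are Yang--Mills cones
of uniformly bounded density whose holonomy groups are $SO(n)$ with $n$
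arbitrarily large.
\end{theo}

\subsection{On concentration along a great sphere}

Write the points of $S^m$ as $(y,x)\in\R^4\times\R^{m-3}$. The group
$G=O(4)\times O(m-3)$ acts on $S^m$ and on the trivial bundle $E$ with fibre
$\R^4\oplus V_k$. We identify a connection on a trivial bundle with its
connection form. Consider the $\so(4)$-valued form
\begin{equation}\label{Aeps}
A_\ee=\frac{2\,(y\,dy^T-dy\,y^T)}{\ee^2+|y|^2}.
\end{equation}
On $\R^4$ it is the Levi-Civita connection of $S^4$, concentrated at scale
$\ee$. The same formula defines a $G$-invariant connection on $E$ which is
trivial on $V_k$. Both theorems will be deduced from the next one.

\begin{theo}\label{main3}
There is a constant $\ka_0>0$ with the following property. Let $m\ge5$ and
$\gamma>0$. For every sufficiently large $k$ there are $\ee>0$ and a smooth
$G$-invariant Yang--Mills connection $B=A_\ee+a$ on $E$ such that
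\begin{equation}\label{close}
|k\ee-\ka_0|+\|F_B-F_{A_\ee}\|_{L^2}+\sup_{|y|>1/2}|a|\le\gamma .
\end{equation}
\end{theo}

\begin{rem}
For $m=5$ the bundle has rank $6$ for all $k\ge 1$. Our examples therefore say
nothing about Question \ref{q1} in dimensions $m\le5$.
\end{rem}

\begin{rem}
The closest earlier construction is that of Brendle \cite{B}, who glues
instantons of a fixed structure group along a minimal submanifold of
codimension four; see Walpuski \cite{Wa} for $G_2$-instantons. The bubble
(\ref{Aeps}) is not an instanton, and our proof depends on its instability.
Y.~Li \cite{L} found another quantity which is not controlled by the energy in
dimension six, the number of essential singularities of a Hermitian
Yang--Mills connection on a ball.
\end{rem}

We outline the proof. As an $SO(5)$ connection on $\R^4$, the bubble $A_\ee$
has a negative eigenvalue $-\ka_0^2/\ee^2$ (Proposition \ref{model}). We let
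the fifth direction vary over the great sphere $\{y=0\}$ as a spherical
harmonic with values in $V_k$. This raises the eigenvalue by about $k^2$, so it
crosses zero when $k\ee$ is near $\ka_0$. Apart from this mode and the change
of scale, the linearized operator has a spectral gap independent of the rank
(Proposition \ref{gap}). The error of $A_\ee$ is small, so iteration reduces
the Yang--Mills equation to two scalar equations. One of them fixes $k\ee$. The
other balances two forces on the scale of the bubble: the curvature of $S^m$
makes it expand, and the new mode makes it shrink.

The reduction is of the type used by Taubes \cite{Ta}. Producing new solutions
from a negative mode that oscillates in extra variables is an idea found in
Witten's superconducting strings \cite{Wi} and in Dancer's work on semilinear
equations \cite{D}. The same resonance appears as an obstacle in the gluing of
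constant mean curvature tubes \cite{MP}. Here we use its multiplicity, which
grows with $k$ at no cost in energy.

\section{Preliminaries}

Fix $m\ge5$ and put $l=m-4$. Matrices carry the Hilbert--Schmidt norm, so
$|[a,b]|\le2|a||b|$ in every rank. From now on all integrals over $S^m$ are
divided by $\Vol(S^l)$.

For a connection $A$ and a $1$-form $b$ with values in skew-symmetric
matrices, the part of $\YM(A+b)$ which is quadratic in $b$ is
$$\Hess_A(b)=\|d_Ab\|_{L^2}^2+2\ip{F_A}{b\wedge b}.$$
The Weitzenb\"ock formula \cite{BL} reads
\begin{equation}\label{weitz}
\Hess_A(b)+\|d_A^*b\|^2_{L^2}=\ip{(\nabla_A^*\nabla_A+{\rm Ric}+K_A)b}{b},
\qquad (K_Ab)_j=2\sum_i[F_{ij},b_i].
\end{equation}
If $A$ is Yang--Mills, then $\Hess_A(b+d_A\xi)=\Hess_A(b)$ for compactly
supported $\xi$.

We next describe the $O(4)$-invariant connections on $\R^4\setminus\{0\}$. Put
$$t=\log|y|,\qquad \hy=y/|y|,\qquad v\diamond w=vw^T-wv^T,\qquad
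\omega=\hy\diamond d\hy .$$
Let $O(4)$ act on $\R^5=\R^4\oplus\R e_5$, fixing $e_5$. The stabilizer of $y$
is $O(3)$. If $T=\hy^\perp\subset\R^4$, then $\so(4)=T\oplus\Lambda^2T$, and
these two $O(3)$-modules are nontrivial, absolutely irreducible and
inequivalent. Hence there is no nonzero invariant $\so(4)$-valued function, and
the invariant $\so(4)$-valued $1$-forms are the forms $\psi(t)\omega$. In the
same way, the invariant $\so(5)$-valued connections are
$$\omega+\Phi\diamond d\hy+c\,dt\;e_5\diamond\hy,\qquad \Phi=u\hy+\phi e_5,$$
where $u,\phi,c$ are functions of $t$. The connection $\omega$ makes $\hy$ and
$e_5$ parallel and induces the Levi-Civita connection on $TS^3$. So the
curvature is
\begin{equation}\label{curv}
dt\wedge\big((u_t-c\phi)\hy+(\phi_t+cu)e_5\big)\diamond d\hy
+(1-u^2-\phi^2)\,d\hy\wedge d\hy^T,
\end{equation}
and the energy is
\begin{equation}\label{en5}
12\pi^2\int_\R\Big((u_t-c\phi)^2+(\phi_t+cu)^2+(1-u^2-\phi^2)^2\Big)dt .
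\end{equation}
The connection $A_1$ corresponds to $u=\tanh t$, $\phi=c=0$. It is Yang--Mills
and has energy $32\pi^2$. Also
\begin{equation}\label{Feps}
F_{A_\ee}=\frac{4\ee^2\,dy\wedge dy^T}{(\ee^2+|y|^2)^2}.
\end{equation}

On $S^m$ write $|y|=\sin r$ and $s=\log\tan(r/2)$. On the open set
$\Omega=\{x\ne0,\ y\ne0\}$ we have $s\in(-\infty,0)$, and the metric is
$\sin^2r\,(ds^2+g_{S^3})+\cos^2r\,g_{S^l}$. As above, the $G$-invariant metric
connections on $\Omega\times\R^4$ are the forms $(1+u(s))\omega$. Their
curvature and energy are given by
\begin{equation}\label{radial}
|F|^2=\frac{6\,\big(u_s^2+(1-u^2)^2\big)}{\sin^4r},\qquad
\int_\Omega|F|^2=12\pi^2\int_{-\infty}^0\big(u_s^2+(1-u^2)^2\big)\mu\,ds,
\end{equation}
where $\mu=\cos^lr$. Therefore, for compactly supported $\psi$,
\begin{equation}\label{EL}
\ip{d^*F}{\psi\omega}=12\pi^2\int J(u)\psi\,ds,\qquad
J(u)=-(\mu u_s)_s-2\mu u(1-u^2).
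\end{equation}
The following obstruction is of Pohozaev and Kazdan--Warner type.

\begin{lem}\label{poh}
Suppose that $(1+u)\omega$ is smooth on $\Omega$ and has bounded curvature,
not identically zero. If $J(u)$ has compact support in $(-\infty,0)$, then
$\int J(u)u_s\,ds>0$. In particular, the connection is not Yang--Mills.
\end{lem}

\begin{proof}
We have
$$-2J(u)u_s=\Big(\mu\big(u_s^2-(1-u^2)^2\big)\Big)_s
+\mu_s\big(u_s^2+(1-u^2)^2\big).$$
By (\ref{radial}), the expression being differentiated is bounded by a multiple
of $\sin^4r\cos^lr$, so it tends to zero at both ends. Integrate and use
$\mu_s<0$.
\end{proof}

Finally we recall the Poincar\'e--Miranda theorem.

\begin{theo}\label{miranda}{\rm(\cite{Mi})}
Let $f_1,f_2$ be continuous on $[a_1,b_1]\times[a_2,b_2]$. Suppose, for
$i=1,2$, that $f_i<0$ where the $i$-th coordinate is $a_i$ and $f_i>0$ where it
is $b_i$. Then $f_1$ and $f_2$ have a common zero.
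\end{theo}

\section{Estimates}

This section contains the linear analysis. The point throughout is that the
constants do not depend on the rank.

\subsection{The first eigenvalue of the model}

In this subsection we work on $\R^4$, with $A=A_1$ and $u=\tanh t$. We write an
$\so(5)$-valued form as $b=b'+b''$ according to $\so(5)=\so(4)\oplus\R^4$. Let
$\cD$ be the completion of the space of smooth, compactly supported,
$O(4)$-invariant $\so(5)$-valued $1$-forms in the norm
$(\|\nabla_Ab\|_{L^2}^2+\|b''\|_{L^2}^2)^{1/2}$. By the inequalities of Kato,
Sobolev and Hardy, this norm controls $\|b\|_{L^4}$ and $\||y|^{-1}b\|_{L^2}$.
For $\ka\ge0$ define the bounded quadratic form
$$Q_\ka(b)=\|\nabla_Ab\|_{L^2}^2+\ip{K_Ab}{b}+\ka^2\|b''\|_{L^2}^2 .$$
We use the same letter for its polarization. The change of scale gives the
element
$$\zeta_1=\frac{\partial A_\ee}{\partial\ee}\Big|_{\ee=1}=-u_t\,\omega\in\cD .$$

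\begin{prop}\label{model}
There are $\ka_0>0$ and a smooth form $\zeta_2=\zeta_2''\in\cD$, decaying
exponentially with all its derivatives, such that:
\begin{enumerate}
\item $\|\zeta_2\|_{L^2}=1$ and $d_A^*\zeta_2=0$;
\item $Q_{\ka_0}\ge0$ on $\cD$, and its null space is spanned by $\zeta_1$ and
$\zeta_2$;
\item $\ip{\zeta_2\wedge\zeta_2}{d_A\zeta_1}
+\ip{d_A\zeta_2}{[\zeta_1\wedge\zeta_2]}=\ka_0^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $A$ has values in $\so(4)$, we have $Q_\ka(b)=Q_0(b')+Q_\ka(b'')$. If
$b'=\psi\omega\in\cD$, then $\psi\in H^1(\R)$, and $d_A^*b'=0$ by invariance.
By (\ref{weitz}) and (\ref{en5}),
$$Q_0(b')=12\pi^2\int\big(\psi_t^2+(6u^2-2)\psi^2\big)dt
=12\pi^2\int(\psi_t+2u\psi)^2dt .$$
This is nonnegative, and it vanishes exactly on the multiples of $\zeta_1$.

Now let $b''=\phi\,e_5\diamond d\hy+c\,dt\,e_5\diamond\hy$ be smooth on $\R^4$
and exponentially decaying together with its derivatives. Since $1-u^2=u_t$,
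formula (\ref{en5}) gives
\begin{equation}\label{hess2}
\Hess_A(b'')=12\pi^2\int\big((\phi_t+cu)^2-2u_tc\phi-2u_t\phi^2\big)dt .
\end{equation}
For $c=0$ and $\phi=1/\cosh t$ the integral equals $-2$. After cutting off, we
get a compactly supported $b''$ with $\Hess_A(b'')<0$. An $L^2$ solution of
$d_A^*d_A\xi=0$ is parallel and hence zero. So $d_A^*d_A$ maps $C_c^\infty$
onto a dense subspace of $L^2$. We can thus make
$\|d_A^*(b''-d_A\xi)\|_{L^2}$ as small as we like, with $\xi=\xi''$ compactly
supported and, after averaging, invariant. Then $Q_0(b''-d_A\xi)<0$.

Consequently $L_0=\nabla_A^*\nabla_A+K_A$ has negative spectrum on the
invariant $L^2$ forms $b''$. As $K_A\to0$ at infinity, the negative spectrum
consists of isolated eigenvalues of finite multiplicity, and the eigenforms
decay exponentially with all derivatives. Let $-\ka_0^2$ be the lowest
eigenvalue and $\zeta_2$ a unit eigenform. Since $A$ is Yang--Mills,
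$d_A^*L_0=d_A^*d_Ad_A^*$. The operator $d_A^*d_A$ is nonnegative, so
$d_A^*\zeta_2=0$.

To complete the proof of (2) we show that this eigenvalue is simple. In
(\ref{hess2}) put $\vartheta=\int_{-\infty}^tc$ and $\psi=\phi+u\vartheta$.
These functions are bounded. Using $u_{tt}=-2uu_t$, we find that the integrand
equals
$$\psi_t^2-2u_t\psi^2-(2\vartheta u_t\phi+\vartheta^2uu_t)_t,$$
and the last term integrates to zero. If $\psi(0)=0$, the identity
$$\psi_t^2-2u_t\psi^2=\Big(\psi_t-\frac{u_t}{u}\psi\Big)^2
+\Big(\frac{u_t}{u}\psi^2\Big)_t$$
gives $Q_0(b'')\ge\Hess_A(b'')\ge0$. An eigenspace of dimension at least two
would contain a nonzero form with $\psi(0)=0$, which is impossible.

The left side of (3) is one half of the derivative of $\Hess_{A_\ee}(\zeta_2)$
at $\ee=1$. Let $D_\ee(y)=\ee y$. Then $D_\ee^*A_\ee=A$, and conformal
invariance gives $\Hess_{A_\ee}(\zeta_2)=\Hess_A(D_\ee^*\zeta_2)$. By (1) and
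the eigenvalue equation, the polarized Hessian satisfies
$\Hess_A(\zeta_2,b)=-\ka_0^2\ip{\zeta_2}{b}$. So the derivative is
$$-\ka_0^2\,\frac{d}{d\ee}\Big|_{\ee=1}\|D_\ee^*\zeta_2\|_{L^2}^2
=-\ka_0^2\,\frac{d}{d\ee}\Big|_{\ee=1}\ee^{-2}=2\ka_0^2 .\qedhere$$
\end{proof}

\subsection{The spectral gap on the sphere}

Write $V=V_k$ and $\Lambda=k(k+l-1)$, and let
$$\ee=\ka/\sqrt\Lambda,\qquad \ka\in[\ka_0/2,\,2\ka_0].$$
The constants $C$, and those implicit in $O(\cdot)$, depend only on $m$. The
symbol $o(1)$ denotes a quantity which tends to zero as $k\to\infty$, uniformly
in $\ka$.

Let $\cH$ be the space of $G$-invariant $1$-forms of class $W^{1,2}$ on $S^m$
with values in
\begin{equation}\label{split}
\so(\R^4\oplus V)=\so(4)\oplus(\R^4\otimes V)\oplus\so(V).
\end{equation}
With $\nabla=\nabla_{A_\ee}$, put
$$\|a\|^2=\int_{S^m}\big(|\nabla a|^2+(m-1)|a|^2\big),\qquad
L=\nabla^*\nabla+(m-1)+K_{A_\ee}.$$
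The operator $L$ preserves (\ref{split}). We identify $\cH^*$ with a space of
invariant distributions. For $a\in\cH$ the function $|a|$ depends only on
$|y|$. Kato's inequality and the Sobolev inequalities in dimensions four and
one therefore give
\begin{equation}\label{sob}
\|a\|_{L^4(|y|\le3/4)}+\sup_{1/4\le|y|\le3/4}|a|\le C\|a\| .
\end{equation}
Together with (\ref{Feps}), this shows that $L:\cH\to\cH^*$ has norm at most
$C$, and that for $\rho\ge1$
\begin{equation}\label{tail}
\int_{|y|>\rho\ee}|F_{A_\ee}||a|^2\le C(\rho^{-2}+\ee^2)\|a\|^2 .
\end{equation}

We now compare $\cH$ with $\cD$. On $\{x\ne0\}$ we use the coordinates $y$ and
$\theta=x/|x|\in S^l$. The metric is $g_0+f^2g_{S^l}$, where $f^2=1-|y|^2$ and
$g_0=|dy|^2+f^{-2}(y\cdot dy)^2$. We call the $y$-directions horizontal and the
$\theta$-directions vertical.

The vectors in $V$ fixed by $O(l)$ form a line. Hence every equivariant map
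$S^l\to V$ is a multiple of one map $Y$ with $|Y|=1$, and $|dY|^2=\Lambda$.
Sending $e_5$ to $Y(\theta)$ gives, for each $\theta$, an isometric embedding
of Lie algebras $\so(5)\to\so(\R^4\oplus V)$. It turns an invariant
$\so(5)$-valued form $b$ on the unit ball of $\R^4$ into a $G$-invariant
horizontal form $b^\sharp$. Conversely, take the horizontal part of $a\in\cH$
and discard its $\so(V)$-component. The result is $(a^\flat)^\sharp$ for a
unique form $a^\flat$.

Fix a radial cutoff function $\chi$ supported in $\{|y|<1/2\}$ and equal to $1$
on $\{|y|\le1/4\}$. Define
$$Ra=D_\ee^*(\chi a^\flat)\in\cD,\qquad
z_i=\big(\chi(y/\sqrt\ee)\,D_{1/\ee}^*\zeta_i\big)^\sharp\in\cH\quad(i=1,2).$$

\begin{lem}\label{transfer}
We have $\|z_i\|\le C$ and $Rz_i\to\zeta_i$ in $\cD$. For $a\in\cH$ we have
$\|Ra\|_\cD\le C\|a\|$ and
\begin{equation}\label{Lz}
\ip{Lz_i}{a}=Q_\ka(\zeta_i,Ra)+o(1)\|a\| .
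\end{equation}
Moreover, for each fixed $\rho$,
\begin{equation}\label{lsc}
\int_{|y|<\rho}\big(|\nabla_{A_1}Ra|^2+\ka^2|(Ra)''|^2\big)\,dy
\le(1+o(1))\|a\|^2 .
\end{equation}
\end{lem}

\begin{proof}
We work on $\{|y|\le1/2\}$ and ignore the $\so(V)$-component, which is
orthogonal to the others and is annihilated by $K_{A_\ee}$. Let $Z,Z'$ be
horizontal and $X,X'$ vertical unit vectors. The formulas for a warped product
give
$$(\nabla_Za)(Z')=\big((\nabla^{g_0,A_\ee}_Za^\flat)(Z')\big)^\sharp,\qquad
(\nabla_Xa)(Z)=(a^\flat)''(Z)\otimes dY(X)-\frac{Zf}{f}\,a(X).$$
The squared norms of the terms $(a^\flat)''(Z)\otimes dY(X)$, summed over
orthonormal frames, add up to $\Lambda f^{-2}|(a^\flat)''|^2$. For $a=z_i$ the
remaining components are $(\nabla_Zz_i)(X)=0$ and
$(\nabla_Xz_i)(X')=O(|y||z_i|)$. The operator $K_{A_\ee}$ acts only on
horizontal components, and it commutes with $\sharp$.

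For a $1$-form $b$ on $\R^4$ we have
$$\|\nabla_{A_1}D_\ee^*b\|_{L^2}=\|\nabla_{A_\ee}b\|_{L^2},\qquad
\ka^2\|D_\ee^*b\|_{L^2}^2=\Lambda\|b\|_{L^2}^2,$$
and the term involving $K$ is scale invariant. The bounds for $Ra$ and $z_i$
follow. For large $k$ we have $Rz_i=\chi(\sqrt\ee\,y)\zeta_i$, which tends to
$\zeta_i$ in $\cD$.

On $\{|y|\le\sqrt\ee\}$ the metric $g_0$ is Euclidean up to $O(\ee)$, we have
$f=1+O(\ee)$, and the first derivatives of $g_0$ and $f$ are $O(\sqrt\ee)$.
Since $\|a\|_{L^2}\le\|a\|$, the formulas above give (\ref{lsc}) and
$\ip{Lz_i}{a}=Q_\ka(Rz_i,Ra)+O(\sqrt\ee)\|a\|$. This implies (\ref{Lz}).
\end{proof}

By Proposition \ref{model}, $Q_\ka(\zeta_1,b)=0$ and
$Q_\ka(\zeta_2,b)=(\ka^2-\ka_0^2)\ip{\zeta_2}{b}$. Hence
\begin{equation}\label{kernel}
\|Lz_1\|_{\cH^*}=o(1),\qquad \|Lz_2\|_{\cH^*}\le C|\ka-\ka_0|+o(1),\qquad
\ip{Lz_2}{z_2}=\ka^2-\ka_0^2+o(1).
\end{equation}

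Fix smooth invariant forms $\eta_1=\eta_1'$ and $\eta_2=\eta_2''$ with compact
support in $\R^4\setminus\{0\}$, such that $\ip{\eta_i}{\zeta_i}=1$. Put
$$\ell_i(a)=\int_{\R^4}\ip{Ra}{\eta_i}\,dy,\qquad
W=\ker\ell_1\cap\ker\ell_2\subset\cH .$$
For large $k$ we have $\ell_i(z_j)=\delta_{ij}$, and $\ell_i$ is represented by
a smooth invariant form on $S^m$ supported in $\{C^{-1}\ee\le|y|\le C\ee\}$.

\begin{prop}\label{gap}
There are $c_0,\delta_0>0$ such that, if $|\ka-\ka_0|\le\delta_0$ and $k$ is
large, then $\ip{La}{a}\ge c_0\|a\|^2$ for all $a\in W$.
\end{prop}

\begin{proof}
Otherwise there are sequences $k_j\to\infty$, $\ka_j\to\ka_0$ and $a_j\in W$
with $\|a_j\|=1$ and $\limsup\ip{La_j}{a_j}\le0$. After passing to a
subsequence, $Ra_j$ converges to some $b$ weakly in $\cD$ and strongly in
$L^2_{loc}$. Then $\ip{b}{\eta_1}=\ip{b}{\eta_2}=0$. By (\ref{tail}),
$$\ip{La_j}{a_j}=1+\ip{K_{A_\ee}a_j}{a_j}\longrightarrow1+\ip{K_{A_1}b}{b},$$
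so $\ip{K_{A_1}b}{b}\le-1$. On the other hand, (\ref{lsc}) gives
$\|\nabla_{A_1}b\|_{L^2}^2+\ka_0^2\|b''\|_{L^2}^2\le1$. Thus
$Q_{\ka_0}(b)\le0$. By Proposition \ref{model}, $b$ is a linear combination of
$\zeta_1$ and $\zeta_2$. The two constraints force $b=0$, which contradicts
$\ip{K_{A_1}b}{b}\le-1$.
\end{proof}

\subsection{The nonlinear terms}

For $m\ge8$ the $L^4$ estimate in (\ref{sob}) fails near $\{x=0\}$, so we use a
stronger norm there. Let $\Omega_1=\{|y|>1/4\}$ and $\Omega_2=\{|y|>1/2\}$. Let
$\cX\subset\cH$ and $\cY\subset\cH^*$ be the Banach spaces defined by the norms
$$\|a\|_\cX=\|a\|+\big\||a|+|\nabla a|\big\|_{L^\infty(\Omega_2)},\qquad
\|h\|_\cY=\|h\|_{\cH^*}+\|h\|_{L^2(\Omega_1)}+\|h\|_{L^\infty(\Omega_2)}.$$
For large $k$ the forms $z_i$, $Lz_i$ and $\ell_i$ vanish on $\Omega_1$.

\begin{lem}\label{inverse}
Let $|\ka-\ka_0|\le\delta_0$ and let $k$ be large. For each $h\in\cY$ there is
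a unique $w=\cG h\in W$ with $Lw-h\in{\rm span}(\ell_1,\ell_2)$, and
$\|\cG h\|_\cX\le C\|h\|_\cY$. If $h$ has values in $\so(4)$, so does $\cG h$.
\end{lem}

\begin{proof}
Proposition \ref{gap} and the Lax--Milgram theorem give a unique $w$, with
$\|w\|\le C\|h\|_{\cH^*}$. The last assertion holds because both $L$ and $W$
split according to (\ref{split}).

On $\Omega_1$ we have $Lw=h$, and $A_\ee$ is uniformly bounded with all its
derivatives. The operator $L$ is a direct sum of copies of three elliptic
operators, acting on forms with values in $\so(4)$, $\R^4$ and $\R$. Interior
estimates therefore hold with constants independent of $\dim V$. Indeed, the
$L^2$ estimates can be summed over the copies, and the pointwise ones can be
applied after pairing with an arbitrary unit vector of $V$ or of $\so(V)$.

The interior $W^{2,2}$ estimate, Kato's inequality and the Sobolev inequality
in the variable $|y|$ give $|w|+|\nabla w|\le C\|h\|_\cY$ on
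$\{1/3\le|y|\le2/3\}$. The interior $C^1$ estimate for a bounded right side
gives the same bound on $\{|y|\ge2/3\}$.
\end{proof}

For $B=A_\ee+a$ we consider the operator
\begin{equation}\label{P}
\cP(a)=d_B^*F_B+d_Bd_{A_\ee}^*a=P_0+La+N(a),\qquad N(a)=N_2(a,a)+N_3(a,a,a).
\end{equation}
Here $P_0=d_{A_\ee}^*F_{A_\ee}$, and $N_2,N_3$ are symmetric multilinear
operators with
$$|N_2(a_1,a_2)|\le C(|a_1||\nabla a_2|+|a_2||\nabla a_1|),\qquad
|N_3(a_1,a_2,a_3)|\le C|a_1||a_2||a_3| .$$

\begin{lem}\label{nonlin}
The multilinear maps $N_2$ and $N_3$ from $\cX$ to $\cY$ have norm at most $C$.
Moreover
$$\|P_0\|_\cY=o(1),\qquad \ip{N_2(z_2,z_2)}{z_1}=\ka_0^2+o(1).$$
\end{lem}

\begin{proof}
The first assertion follows from (\ref{sob}) and H\"older's inequality. On
$\Omega_1$ we have $|P_0|\le C\ee^2$. On $\{|y|\le1/2\}$ we use that $A_\ee$ is
Yang--Mills for the Euclidean metric:
$$|P_0|\le C\big(|y|^2|\nabla F_{A_\ee}|+|y||F_{A_\ee}|\big)
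\le C\ee^2(\ee^2+|y|^2)^{-3/2}.$$
The $L^{4/3}$ norm of the right side is at most $C\ee^2|\log\ee|^{3/4}$. By
(\ref{sob}), $\|P_0\|_\cY=o(1)$. Finally,
$$\ip{N_2(z_2,z_2)}{z_1}=\ip{z_2\wedge z_2}{d_{A_\ee}z_1}
+\ip{d_{A_\ee}z_2}{[z_1\wedge z_2]}+\ip{[z_2,d_{A_\ee}^*z_2]}{z_1}.$$
The forms $z_2$, $z_2\wedge z_2$ and $[z_1\wedge z_2]$ are horizontal, so no
derivative of $Y$ contributes. All three terms are scale invariant. As in Lemma
\ref{transfer}, they converge to the corresponding expressions in
$\zeta_1,\zeta_2$ on $\R^4$. By Proposition \ref{model} (1) and (3), the limit
is $\ka_0^2$.
\end{proof}

The next lemma is the usual regularity argument at the critical exponent
(cf.\ \cite{BK}). No uniformity in $k$ is needed.

\begin{lem}\label{reg}
If $a\in\cX$ and $\cP(a)$ is smooth, then $a$ is smooth.
\end{lem}

\begin{proof}
On $\Omega_2$ the form $a$ is Lipschitz, hence smooth by elliptic regularity.
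Write $a=a_0+a_1$, where $a_0$ is smooth and invariant, and $a_1$ is supported
in $\{|y|\le2/3\}$ and is small in $L^4$. Write $N_2(a,a)=a*\nabla a$, where
$*$ is a pointwise bilinear product. Then
\begin{equation}\label{bk}
(\nabla^*\nabla+m-1)a+a_1*\nabla a+N_3(a_1,a_1,a)\in L^2 .
\end{equation}
Invariant tensors satisfy the four-dimensional Sobolev embeddings on
$\{|y|\le3/4\}$. So, if $a_1$ is small enough, the linear operator applied to
$a$ in (\ref{bk}) is an isomorphism $W^{2,p}\to L^p$ on invariant forms, both
for $p=4/3$ and for $p=7/4$. Since $\nabla^*\nabla a\in L^{4/3}$, we have
$a\in W^{2,4/3}$, and therefore $a\in W^{2,7/4}$. The same embeddings give
$N(a)\in L^p$ for some $p>2$. Hence $a$ is bounded, and smoothness follows by
bootstrapping.
\end{proof}

\section{Proof of Theorem \ref{main3}}

Let $\delta\le\delta_0$ and $\la_0$ be small positive numbers, to be fixed in
Step 4. We consider parameters $|\la|\le\la_0$ and $|\ka-\ka_0|\le\delta$. The
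terms $o(1)$ below are uniform in both parameters.

\medskip
\textbf{STEP 1}. We solve the equation $\cP(a)=0$ modulo $\ell_1$ and $\ell_2$.
We look for $a=\la z_2+w$ with
\begin{equation}\label{fix}
w=-\cG\big(P_0+\la Lz_2+N(\la z_2+w)\big).
\end{equation}
By Lemmas \ref{inverse} and \ref{nonlin}, if $\la_0$ is small and $k$ is large,
the right side is a contraction of a ball about $0$ in $\cX$ whose radius
depends only on $m$. By (\ref{kernel}), its fixed point satisfies
\begin{equation}\label{west}
\|w\|_\cX\le C(\delta|\la|+\la^2)+o(1),\qquad \|a\|_\cX\le C|\la|+o(1).
\end{equation}
The fixed point is smooth in $\la$, and differentiating (\ref{fix}) gives
\begin{equation}\label{dwest}
\|\partial_\la w\|_\cX\le C(\delta+|\la|)+o(1).
\end{equation}
Since $F_B-F_{A_\ee}=d_{A_\ee}a+a\wedge a$, we also have
\begin{equation}\label{Fest}
\|F_B-F_{A_\ee}\|_{L^2}\le C|\la|+o(1).
\end{equation}

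For fixed $k$, the spaces $\cH,\cX,\cY$ do not depend on $\ka$, up to
equivalence of norms. The smooth forms $P_0,z_i,\ell_i$ and the coefficients of
$L$ and $N$ vary continuously with $\ka$, and the second order part of $L$ is
fixed. Hence $\cG:\cY\to\cX$ is continuous in $\ka$, and $w$ and
$\partial_\la w$ are continuous in $(\la,\ka)$. By the definition of $\cG$,
\begin{equation}\label{red}
\cP(a)=\sigma\ell_1+\tau\ell_2,\qquad
\sigma(\la,\ka)=\ip{\cP(a)}{z_1},\quad \tau(\la,\ka)=\ip{\cP(a)}{z_2}.
\end{equation}
By Lemma \ref{reg}, $a$ is smooth.

\medskip
\textbf{STEP 2}. We show that for large $k$
\begin{equation}\label{zero}
\tau(0,\ka)=0,\qquad \sigma(0,\ka)<0 .
\end{equation}
When $\la=0$, the contraction in (\ref{fix}) preserves $\so(4)$-valued forms.
So $a$ and $\cP(a)$ have values in $\so(4)$, and $\tau=0$. We can write
$$a=\psi(s)\omega,\qquad B=(1+u)\omega,\qquad u=u_\ee+\psi,\qquad
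u_\ee=\tanh\log(|y|/\ee).$$
By invariance $d_{A_\ee}^*a=0$, so (\ref{red}) becomes $d_B^*F_B=\sigma\ell_1$.

There is a smooth function $\nu(s)$, supported where
$C^{-1}\ee\le|y|\le C\ee$, such that $\ell_1(v\omega)=\int v\nu\,ds$ for all
$v$ and $\int\nu^2ds\le C$. By (\ref{EL}), $12\pi^2J(u)=\sigma\nu$. The
connection $B$ is smooth on $S^m$, and it is not flat by (\ref{Fest}). Lemma
\ref{poh} gives
$$\sigma\int u_s\nu\,ds>0 .$$
On the support of $\nu$ we have $(u_\ee)_s\,\omega=-\cos r\;z_1$. Thus
$\int(u_\ee)_s\nu\,ds=-1+o(1)$. The component of $d_{A_\ee}a$ involving $ds$ is
$\psi_s\,ds\wedge\omega$, so $|\int\psi_s\nu\,ds|\le C\|a\|=o(1)$. Hence
$\int u_s\nu\,ds<0$ for large $k$, and (\ref{zero}) follows.

\medskip
\textbf{STEP 3}. We expand $\sigma$ and $\tau$. Since $L$ is symmetric,
$$\sigma=\ip{P_0}{z_1}+\ip{Lz_1}{a}+\ip{N(\la z_2+w)}{z_1}.$$
The first two terms are $o(1)$, by Lemma \ref{nonlin} and (\ref{kernel}).
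Applying Lemma \ref{nonlin} and (\ref{west}) to the third, we obtain
\begin{equation}\label{sigma}
\sigma=\ka_0^2\la^2+O(\delta\la^2+|\la|^3)+o(1).
\end{equation}
Similarly,
$$\partial_\la\tau=\ip{Lz_2}{z_2}+\ip{Lz_2}{\partial_\la w}
+\ip{N'(a)(z_2+\partial_\la w)}{z_2},$$
so (\ref{kernel}), (\ref{west}) and (\ref{dwest}) give
$\partial_\la\tau=\ka^2-\ka_0^2+O(\delta^2+|\la|)+o(1)$. Define the continuous
function
$\tilde\tau(\la,\ka)=\int_0^1(\partial_\la\tau)(\beta\la,\ka)\,d\beta$. By
(\ref{zero}),
\begin{equation}\label{tau}
\tau=\la\tilde\tau,\qquad \tilde\tau=\ka^2-\ka_0^2+O(\delta^2+|\la|)+o(1).
\end{equation}

\medskip
\textbf{STEP 4}. Choose first $\delta$ small, then $\la_0$ small compared with
$\delta$, and finally $k$ large. By (\ref{zero}), (\ref{sigma}) and
(\ref{tau}), on the sides of the rectangle
$[0,\la_0]\times[\ka_0-\delta,\ka_0+\delta]$ we have
$$\sigma(0,\ka)<0<\sigma(\la_0,\ka),\qquad
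\tilde\tau(\la,\ka_0-\delta)<0<\tilde\tau(\la,\ka_0+\delta).$$
Theorem \ref{miranda} provides a point at which $\sigma=\tilde\tau=0$. There
$\cP(a)=0$, that is,
$$d_B^*F_B+d_B\xi=0,\qquad \xi=d_{A_\ee}^*a .$$
The two terms are orthogonal in $L^2$, because
$\ip{d_B^*F_B}{d_B\xi}=\ip{F_B}{[F_B,\xi]}=0$. Hence $d_B^*F_B=0$.

Since $k/\sqrt\Lambda\to1$, the estimates (\ref{west}) and (\ref{Fest}) bound
the left side of (\ref{close}) by $\delta+C\la_0+o(1)$. We may take $\delta$
and $\la_0$ so small that this is less than $\gamma$ for large $k$. \qed

\section{Proof of Theorems \ref{main1} and \ref{main2}}

It remains to determine the holonomy. The symmetry leaves only two
possibilities, and Lemma \ref{poh} excludes one of them.

\begin{prop}\label{hol}
If $\gamma$ is small and $k$ is large, then the connection $B$ of Theorem
\ref{main3} has holonomy group $SO(\R^4\oplus V)$.
\end{prop}

\begin{proof}
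By (\ref{Feps}), the part of $F_{A_\ee}$ tangent to the $O(4)$-orbits has $L^2$
norm bounded below by a positive constant. So by (\ref{close}) there is a point
$p=(y,x)\in\Omega$ at which $F_B$ does not vanish on $\Lambda^2T$, where
$T=\hy^\perp$ is the tangent space of the orbit. Write $E_p=T\oplus U$ with
$U=\R\hy\oplus V$. The map
$$F_B:\Lambda^2T\to\so(T)\oplus(T\otimes U)\oplus\so(U)$$
is $O(3)$-equivariant, and $O(3)$ acts trivially on $U$. Hence its image is
$\so(T)$, and the holonomy algebra $\mathfrak h$ at $p$ contains $\so(T)$.
Decomposing $\mathfrak h$ as an $\so(T)$-module, we get
$$\mathfrak h=\so(T)\oplus(T\otimes U_1)\oplus\mathfrak h_0,\qquad
U_1\subset U,\quad\mathfrak h_0\subset\so(U).$$
Taking brackets shows that $\mathfrak h_0$ contains $\so(U_1)$ and preserves
$U_1$. Thus $T\oplus U_1$ is $\mathfrak h$-invariant, and $\so(T\oplus U_1)$ is
a semisimple ideal of $\mathfrak h$. As $S^m$ is simply connected,
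$T\oplus U_1$ is the fibre of a parallel subbundle $E_1$. It suffices to prove
that $E_1=E$.

The subbundle $E_1$ is $G$-invariant. Indeed, for $g\in G$ the algebra
$\so((gE_1)_p)$ is again a semisimple ideal of $\mathfrak h$. There are only
finitely many such ideals, so the identity component of $G$ preserves $E_1$.
The stabilizer $O(3)\times O(l)$ of $p$ preserves $\mathfrak h$ and $T$, hence
$E_1$, and it meets every component of $G$.

Let $\Gamma$ be the arc through $p$ on which $\hy$ and $\theta$ are constant.
It is fixed by $O(3)\times O(l)$ and ends at $p_1=(\hy,0)$. The stabilizer of
$p_1$ is $O(3)\times O(l+1)$, and $T$, $\R\hy$, $V$ are inequivalent
irreducible modules of this group. So $(E_1)_{p_1}$ is a sum of some of them.
It contains $T$, since parallel transport along $\Gamma$ commutes with $O(3)$.
Along the orbit $\{x=0\}$ we have
$$\nabla_B\hy=-\frac{1-\ee^2}{1+\ee^2}\,d\hy+a\hy,$$
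which has a nonzero $T$-component by (\ref{close}). Hence $\hy$ is not a
section of $E_1^\perp$ along this orbit. It follows that $(E_1)_{p_1}$ is
either $\R^4$ or $\R^4\oplus V$.

Suppose that it is $\R^4$. Parallel transport along $\Gamma$ and the action of
$G$ then give a $G$-equivariant isometry $E_1|_\Omega\cong\Omega\times\R^4$.
Under this isometry the restriction of $B$ to $E_1$ takes the form
$(1+u)\omega$. It is Yang--Mills, its curvature is bounded, and it is not flat
at $p$. This contradicts Lemma \ref{poh}. Therefore $E_1=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{main3} with $\gamma=\gamma_k$, where $\gamma_k\to0$
sufficiently slowly, and call the resulting connections $B_k$. By Proposition
\ref{hol}, the holonomy group of $B_k$ is $SO(n_k)$ for large $k$. By
(\ref{Feps}), the normalized integral $\int_{S^m}|F_{A_\ee}|^2$ tends to the
energy $32\pi^2$ of $A_1$ on $\R^4$ as $\ee\to0$. By (\ref{close}) the same
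holds for $B_k$. Multiplying by $\Vol(S^l)$ gives the stated limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The radial pull-back of $B_k$ to $\R^{m+1}\setminus\{0\}$ has the same holonomy
group as $B_k$, and its density is $\YM(B_k)/(m-3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, Self-duality in
four-dimensional Riemannian geometry, Proc. Roy. Soc. London Ser. A 362 (1978).

\bibitem{BL} J.-P. Bourguignon and H. B. Lawson, Stability and isolation
phenomena for Yang--Mills fields, Comm. Math. Phys. 79 (1981).

\bibitem{B} S. Brendle, On the construction of solutions to the Yang--Mills
equations in higher dimensions, arXiv:math/0302093.

\bibitem{BK} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with
singular complex potentials, J. Math. Pures Appl. 58 (1979).

\bibitem{CLY} S.-Y. Cheng, P. Li and S.-T. Yau, Heat equations on minimal
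submanifolds and their applications, Amer. J. Math. 106 (1984).

\bibitem{CM1} T. H. Colding and W. P. Minicozzi II, Liouville theorems for
harmonic sections and applications, Comm. Pure Appl. Math. 51 (1998).

\bibitem{CM2} T. H. Colding and W. P. Minicozzi II, Complexity of parabolic
systems, Publ. Math. IH\'ES 132 (2020).

\bibitem{D} E. N. Dancer, New solutions of equations on $\R^n$, Ann. Scuola
Norm. Sup. Pisa Cl. Sci. 30 (2001).

\bibitem{DRY} M. R. Douglas, R. Reinbacher and S.-T. Yau, Branes, bundles and
attractors: Bogomolov and beyond, arXiv:math/0604597.

\bibitem{F} P. M. N. Feehan, Energy gap for Yang--Mills connections, II:
Arbitrary closed Riemannian manifolds, Adv. Math. 312 (2017); corrected
version, arXiv:1502.00668.

\bibitem{L} Y. Li, Bubbling phenomenon for Hermitian Yang--Mills connections,
arXiv:1910.11732.

\bibitem{MP} R. Mazzeo and F. Pacard, Foliations by constant mean curvature
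tubes, Comm. Anal. Geom. 13 (2005).

\bibitem{Mi} C. Miranda, Un'osservazione su un teorema di Brouwer, Boll. Un.
Mat. Ital. (2) 3 (1940).

\bibitem{Mu} S. Mukai, Symplectic structure of the moduli space of sheaves on
an abelian or $K3$ surface, Invent. Math. 77 (1984).

\bibitem{NV} A. Naber and D. Valtorta, Energy identity for stationary Yang
Mills, Invent. Math. 216 (2019).

\bibitem{N} H. Nakajima, Compactness of the moduli space of Yang--Mills
connections in higher dimensions, J. Math. Soc. Japan 40 (1988).

\bibitem{Ta} C. H. Taubes, Self-dual connections on 4-manifolds with indefinite
intersection matrix, J. Differential Geom. 19 (1984).

\bibitem{T} G. Tian, Gauge theory and calibrated geometry, I, Ann. of Math. 151
(2000).

\bibitem{U} K. Uhlenbeck, Connections with $L^p$ bounds on curvature, Comm.
Math. Phys. 83 (1982).

\bibitem{Wa} T. Walpuski, $G_2$-instantons, associative submanifolds and Fueter
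sections, Comm. Anal. Geom. 25 (2017).

\bibitem{Wi} E. Witten, Superconducting strings, Nuclear Phys. B 249 (1985).

\end{thebibliography}

\end{document}
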